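\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\cA{{\mathcal A}}
\def\cY{{\mathcal Y}}
\def\F{{\mathbb F}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\begin{document}

\title{A short proof of Kerr's multiplicative energy bounds in finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Kerr's estimates for the multiplicative energy of boxes and of generalized arithmetic progressions in finite fields. It uses orthogonality of characters, the pigeonhole principle and a dimension count for a symplectic form, and needs no theorem from the geometry of numbers. It also weakens the hypotheses of both estimates and leaves a single logarithm in each.
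\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime and $n$ a positive integer. The multiplicative energy of a set $\cA\subseteq\F_{q^n}$ is
$$E(\cA)=|\{(a_1,a_2,a_3,a_4)\in\cA^4 : a_1a_2=a_3a_4\}|.$$
It is always at least $\max(|\cA|^2,|\cA|^4/q^n)$. The sum-product phenomenon suggests that this is close to the truth for additively structured sets, unless a subfield intervenes.

Upper bounds for boxes are the main input to the Burgess method in $\F_{q^n}$. Improving on Chang~\cite{Chang}, Konyagin~\cite{Kon} proved $E(B)\ll|B|^2\log q$ for cubes $B$ of side at most $q^{1/2}$. For unequal sides below $(q/2)^{1/2}$, the same bound up to logarithms was obtained by Gabdullin~\cite{Ga} for $n=2,3$, and by Chattopadhyay~\cite{Ch} when the $n-2$ shortest sides are comparable. Kerr~\cite{Kerr} treated boxes of any size and dimension whose sides satisfy two systems of inequalities. In the same paper he treated progressions in $\F_q$ which have equal sides and remain proper after a large dilation. Alsetri and Shao~\cite{AS} removed these two restrictions in rank two.

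Lewko's recent Szemer\'edi--Trotter theorem~\cite{Le} opens another route to progressions in prime fields, through the argument of Elekes and Ruzsa~\cite{ER}. We do not use it. Note that for $n\ge2$ the estimate for boxes cannot follow from size and small doubling alone, as the subfield $\F_q$ shows.

Kerr's proof for boxes uses Minkowski's second theorem, a lattice point count and Mahler's transference theorem. It also applies Siegel's lemma twice, to bound the individual successive minima of a family of lattices and of their duals. Progressions require a second analysis of lattices and dual lattices. Our purpose is to prove both results without any of this. The key point is that the solutions of $y=wa$, with $a$ in a progression and $y$ in the dual Bohr set, lie in a translate of an isotropic subspace. Pigeonholing them in $2m$ coordinates therefore costs only as much as pigeonholing in $m$. Unequal sides are handled by discarding a pair of coordinates as soon as one of the two has become constant. This proves the estimate for progressions, and with it the estimate for all boxes with sides at most $q^{1/2}$. Larger boxes are reduced to that case by rescaling.

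Several ingredients are borrowed. Counting ratios by means of one short solution, and separating them according to the dimension spanned by their solutions, are ideas of Konyagin~\cite{Kon}, see also Bourgain and Chang~\cite{BC}. The passage to an equation between a progression and a Bohr set is due to Kerr~\cite[Lemma~12]{Kerr}, following Ayyad, Cochrane and Zheng~\cite{ACZ}. For equal sides, our key Lemma~\ref{lem:key} is essentially a case of Davenport's shrinking lemma for symmetric linear forms~\cite[Lemma~12.6]{Dav}, which is usually proved with successive minima.

\section{Main results}

Let $\omega_1,\dots,\omega_n$ be a basis of $\F_{q^n}$ over $\F_q$. Given integers $M_1,\dots,M_n$ and integers $1\le H_n\le\dots\le H_1\le q$, put
\begin{equation}\label{eq:box}
B=\{\omega_1h_1+\dots+\omega_nh_n : M_i<h_i\le M_i+H_i\}.
\end{equation}
Implied constants may depend on $n$, on the rank $d$ below and on the constants in the hypotheses, but on nothing else.

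\begin{theorem}\label{thm:box}
Let $B$ be given by~\eqref{eq:box}. If $H_1\ll q^{1/2}H_n$, then
$$E(B)\ll\frac{|B|^4}{q^n}+|B|^2\log(2|B|).$$
\end{theorem}

This contains Kerr's main theorem~\cite[Theorem~1]{Kerr}, which is the following statement.

\begin{cor}\label{cor:box}
Let $B$ be given by~\eqref{eq:box}, with $|B|\ge2$. If
$$\prod_{k=1}^{i-1}H_k\ll\frac{qH_i^i}{H_{i-1}}\quad\text{and}\quad H_{n-i+1}^i\ll qH_n\prod_{k=n-i+2}^nH_k$$
for $2\le i\le n$, then
$$E(B)\ll\frac{|B|^4}{q^n}+|B|^2(\log|B|)^n.$$
\end{cor}

Indeed, for $n\ge2$ the second condition with $i=n$ gives $H_1^n\ll qH_n^2H_1^{n-2}$, so that $H_1\ll q^{1/2}H_n$. For $n=1$ the last inequality is trivial.

For $n\ge2$ the exponent $1/2$ in Theorem~\ref{thm:box} cannot be increased, since the box $\{\omega_1h:1\le h\le H_1\}$ has energy at least $H_1^4/q$.

We deduce Theorem~\ref{thm:box} from an estimate for progressions. For $\beta,\alpha_1,\dots,\alpha_d\in\F_{q^n}$ and positive integers $H_1,\dots,H_d$, write $\alpha\cdot h=\alpha_1h_1+\dots+\alpha_dh_d$ and
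\begin{equation}\label{eq:gap}
\cA=\{\beta+\alpha\cdot h : h\in\Z^d,\ 1\le h_i\le H_i\}.
\end{equation}
We call $\cA$ proper when $|\cA|=H_1\cdots H_d$.

\begin{theorem}\label{thm:gap}
Let $\cA$ be given by~\eqref{eq:gap}. If $\alpha\cdot k\ne0$ for every nonzero $k\in\Z^d$ with $|k_i|<H_i^2$ for all $i$, then
$$E(\cA)\ll|\cA|^2\log(2|\cA|).$$
\end{theorem}

Taking $n=1$ and equal sides gives~\cite[Theorem~3 and Corollary~4]{Kerr}, with $\log H$ in place of $(\log H)^{2d+1}$.

\begin{cor}
Let $\cA\subseteq\F_q$ be given by~\eqref{eq:gap} with $H_1=\dots=H_d=H\ge2$. If $\{\alpha\cdot h:|h_i|\le H^2\}$ is proper, then $E(\cA)\ll|\cA|^2\log H$.
\end{cor}

\section{Background from linear algebra}

We need two standard facts.

\begin{lemma}\label{lem:dim}
Let $U,U'\subseteq\R^m\times\R^m$ satisfy $u\cdot v'=u'\cdot v$ for all $(u,v)\in U$ and $(u',v')\in U'$. Then at least one of $U,U'$ spans a space of dimension at most $m$.
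\end{lemma}

\begin{proof}
The two spans are orthogonal for the nondegenerate bilinear form $u\cdot v'-u'\cdot v$, so their dimensions add up to at most $2m$.
\end{proof}

Distances and diameters are taken in the maximum norm.

\begin{lemma}\label{lem:pigeon}
Let $0<\delta\le\rho$, let $S$ be a nonempty finite set and let $p:S\to\R^{2m}$. Suppose that $\diam p(S)\le\rho$ and that $p(S)$ lies in an affine subspace of dimension at most $m$. Then there is $S'\subseteq S$ with
$$\diam p(S')<\delta\quad\text{and}\quad|S'|\ge\left(\frac{\delta}{5\rho}\right)^m|S|.$$
\end{lemma}

\begin{proof}
Choose a maximal set $X\subseteq p(S)$ with mutual distances at least $\delta/2$. Within the subspace, the open balls of radius $\delta/4$ about the points of $X$ are disjoint and lie in a ball of radius $5\rho/4$. Comparing volumes gives $|X|\le(5\rho/\delta)^m$. By maximality, the open balls of radius $\delta/2$ about these points cover $p(S)$. Let $S'$ be the largest of their preimages.
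\end{proof}

\section{Multiplicative energy of progressions}

For $X\subseteq\F_{q^n}$ and $z\in\F_{q^n}^*$ let
$$r_X(z)=|\{x\in X:zx\in X\}|.$$
At most $4|X|^2$ solutions of $a_1a_2=a_3a_4$ have both sides zero, so
\begin{equation}\label{eq:energy}
E(X)\le4|X|^2+\sum_{a,a'\in X\setminus\{0\}}r_X(a'/a).
\end{equation}

Let $\Tr$ be the trace from $\F_{q^n}$ to $\F_q$. Let $\tau(x)\in(-1/2,1/2]$ represent $\Tr(x)/q$ modulo $1$, so that $\psi(x)=e^{2\pi i\tau(x)}$ is a nontrivial additive character. In this section $\cA$ is a proper progression~\eqref{eq:gap} and $H=(H_1,\dots,H_d)$. For a $d$-tuple $K$ of positive reals define the Bohr set
$$\cY(K)=\left\{y\in\F_{q^n}:|\tau(\alpha_iy)|<\frac1{6dK_i},\ 1\le i\le d\right\}.$$
If $x=\alpha\cdot k$ with $k\in\Z^d$ and $|k_i|<K_i$, and if $y\in\cY(K)$, then $|\tau(xy)|<1/6$ and hence
\begin{equation}\label{eq:cos}
\operatorname{Re}\psi(xy)\ge1/2.
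\end{equation}
The next two lemmas come from~\eqref{eq:cos} and orthogonality. The first is a form of a bound of Shao~\cite[Proposition~2.1]{Shao}.

\begin{lemma}\label{lem:bohr}
If $\alpha\cdot k\ne0$ for every nonzero $k\in\Z^d$ with $|k_i|<K_i$ for all $i$, then $|\cY(K)|\le4q^n/(K_1\cdots K_d)$.
\end{lemma}

\begin{proof}
The set $X=\{\alpha\cdot k:0\le k_i<K_i\}$ has at least $K_1\cdots K_d$ elements, and by~\eqref{eq:cos}
\[|\cY(K)|\frac{|X|^2}4\le\sum_{y\in\F_{q^n}}\Big|\sum_{x\in X}\psi(xy)\Big|^2=q^n|X|.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:dual}
For every $z\in\F_{q^n}^*$ we have
$$r_\cA(z)\ll\frac{|\cA|^2}{q^n}\,r_{\cY(H)}(z).$$
\end{lemma}

\begin{proof}
Cut $(-1/2,1/2]^d$ into $(6d)^d|\cA|$ half-open cells with sides $1/(6dH_i)$, and sort the elements $y\in\F_{q^n}$ by the cell containing $(\tau(\alpha_iy))_{i\le d}$. The largest class $Y$ satisfies $|Y|\gg q^n/|\cA|$ and $Y-Y\subseteq\cY(H)$. Put
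$$f(x)=\Big|\sum_{y\in Y}\psi(xy)\Big|^2=\sum_{y,y'\in Y}\psi(x(y-y')).$$
By~\eqref{eq:cos} we have $f\ge|Y|^2/2$ on $\cA-\cA$. Subtracting one element counted by $r_\cA(z)$ from all such elements gives $r_\cA(z)$ values of $x$ with $x,zx\in\cA-\cA$. Hence
\begin{align*}
r_\cA(z)\frac{|Y|^4}4&\le\sum_{x\in\F_{q^n}}f(x)f(zx)\\
&=q^n|\{(y_1,\dots,y_4)\in Y^4:y_1-y_2=z(y_3-y_4)\}|\\
&\le q^n|Y|^2r_{\cY(H)}(z).\qedhere
\end{align*}
\end{proof}

For $w\in\F_{q^n}$ let
$$S(w)=\{a\in\cA:wa\in\cY(H)\}.$$
Our key lemma says that if $S(w)$ is large, then $w$ is a ratio of two small elements.

\begin{lemma}\label{lem:key}
There is a constant $c=c(d)\ge1$ with the following property. Let $L\ge1$ be real and put $L_i=\min(L,H_i)$. If $|S(w)|\ge cL_1\cdots L_d$, then there is a nonzero $x=\alpha\cdot k$, with $k\in\Z^d$, such that
$$|k_i|<H_i/L_i\quad(1\le i\le d)\qquad\text{and}\qquad wx\in\cY(H_1L_1,\dots,H_dL_d).$$
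\end{lemma}

\begin{proof}
Relabel so that $H_1\ge\dots\ge H_d$. To $a=\beta+\alpha\cdot h\in S(w)$ attach the coordinates
$$u_i(a)=h_i/H_i\in(0,1],\qquad v_i(a)=6dH_i\,\tau(\alpha_iwa)\in(-1,1),$$
and let $p_m=(u_1,\dots,u_m,v_1,\dots,v_m):S(w)\to\R^{2m}$. Consider two differences $(u,v)=p_d(a)-p_d(b)$ and $(u',v')=p_d(a')-p_d(b')$. Since $\tau$ is additive modulo $1$,
$$\frac{u\cdot v'}{6d}\equiv\tau\big(w(a-b)(a'-b')\big)\equiv\frac{u'\cdot v}{6d}\pmod1.$$
The two outer terms are less than $1/3$ in absolute value. Therefore
\begin{equation}\label{eq:iso}
u\cdot v'=u'\cdot v.
\end{equation}

Put $L_{d+1}=1/2$. We construct sets $S(w)=S_{d+1}\supseteq S_d\supseteq\dots\supseteq S_1$ such that, for $1\le m\le d$,
\begin{equation}\label{eq:chain}
\diam p_m(S_m)<\frac1{L_m},\qquad|S_m|\gg\left(\frac{L_{m+1}}{L_m}\right)^m|S_{m+1}|.
\end{equation}
Suppose that $S_{d+1},\dots,S_{m+1}$ have been chosen. In particular we have $\diam p_m(S_{m+1})<1/L_{m+1}$. If $L_m=L_{m+1}$, take $S_m=S_{m+1}$. Otherwise, for every $i$ with $m<i\le d$ we have $L_i<L$, and so $L_i=H_i$. The coordinate $u_i$ is an integer multiple of $1/H_i$ and varies by less than $1/H_i$ on $S_i$, so it is constant on $S_{m+1}\subseteq S_i$. For differences from $S_{m+1}$, the terms with $i>m$ thus vanish on both sides of~\eqref{eq:iso}. Lemma~\ref{lem:dim}, with $U=U'$ the difference set of $p_m(S_{m+1})$, shows that $p_m(S_{m+1})$ lies in an affine subspace of dimension at most $m$. Lemma~\ref{lem:pigeon} now provides $S_m$.

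Multiplying the lower bounds in~\eqref{eq:chain} gives $|S_1|\gg|S(w)|/(L_1\cdots L_d)$. If $c$ is large enough, $S_1$ contains two distinct elements $a,b$. They lie in every $S_i$, so
$$|u_i(a)-u_i(b)|<1/L_i,\qquad|v_i(a)-v_i(b)|<1/L_i\qquad(1\le i\le d).$$
Hence $x=a-b$ has the required properties.
\end{proof}

\section{Proof of Theorem~\ref{thm:gap}}

The hypothesis implies that $\cA$ is proper. For nonzero $a,a'\in\cA$, the substitution $y=wa$ shows that $r_{\cY(H)}(a'/a)$ is the number of $w$ with $a,a'\in S(w)$. So~\eqref{eq:energy} and Lemma~\ref{lem:dual} give
\begin{equation}\label{eq:mixed}
E(\cA)\ll|\cA|^2+\frac{|\cA|^2}{q^n}\sum_{w\in\F_{q^n}}|S(w)|^2.
\end{equation}

Let $1\le T\le|\cA|$. By continuity we may choose $L$ in Lemma~\ref{lem:key} so that $L_1\cdots L_d=T$. Every $w$ with $|S(w)|\ge cT$ is determined by the pair $(x,wx)$ given by that lemma. There are $O(|\cA|/T)$ possibilities for $x$. Since $H_iL_i\le H_i^2$, Lemma~\ref{lem:bohr} leaves $O(q^n/(|\cA|T))$ possibilities for $wx$. Thus
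$$|\{w:|S(w)|\ge cT\}|\ll q^n/T^2.$$
It follows that each dyadic range $cT\le|S(w)|<2cT$ contributes $O(q^n)$ to the sum in~\eqref{eq:mixed}, and so does the range $|S(w)|<c$. As $|S(w)|\le|\cA|$, there are $O(\log(2|\cA|))$ ranges, and the theorem follows. \qed

\section{Multiplicative energy of boxes}

A box with all sides at most $q^{1/2}$ satisfies the hypothesis of Theorem~\ref{thm:gap}, because $\omega\cdot k=0$ forces $q\mid k_i$ for every $i$. The next lemma rescales larger boxes to this case. For a basis $\omega$, an $n$-tuple $K$ of positive reals and $z\in\F_{q^n}^*$, let
$$\Gamma_{\omega,K}(z)=\{(k,k')\in\Z^n\times\Z^n:|k_i|,|k_i'|<K_i,\ \ \omega\cdot k'=z(\omega\cdot k)\}.$$

\begin{lemma}\label{lem:thin}
Suppose that $1\ll K_i\le q$ for all $i$ and that $\max K_i\ll q^{1/2}\min K_i$. Let $Z\subseteq\F_{q^n}^*$ be such that $\Gamma_{\omega,K}(z)$ spans a real space of dimension at most $n$ for each $z\in Z$. Then
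$$\sum_{z\in Z}|\Gamma_{\omega,K}(z)|^2\ll|Z|+(K_1\cdots K_n)^2\log q.$$
\end{lemma}

\begin{proof}
Write $V=K_1\cdots K_n$ and $N_j(z)=|\Gamma_{\omega,2^{-j}K}(z)|$. Let $J\ge0$ be the least integer with $2^{-J}\max K_i\le q^{1/2}/3$. By the hypotheses, $J\ll\log q$ and $2^{-J}K_i\gg1$ for all $i$.

Let $z\in Z$ and $j\ge0$. Apply Lemma~\ref{lem:pigeon} to $\Gamma_{\omega,K}(z)$, in the coordinates $k_i/K_i$ and $k_i'/K_i$, with $\rho=2$ and $\delta=2^{-j}$. Subtracting one point of the resulting set from all of its points gives $N_0(z)\ll2^{nj}N_j(z)$. Consequently
\begin{equation}\label{eq:scales}
N_0(z)^2\ll1+\sum_{0\le j<J}2^{2nj}(N_j(z)-1)+2^{2nJ}(N_J(z)-1)^2.
\end{equation}
Indeed, if $N_J(z)\ge2$ then the last term suffices. Otherwise let $j\le J$ be least with $N_j(z)=1$. Then $N_0(z)\ll2^{nj}$, and either $j=0$ or $N_{j-1}(z)\ge2$.

Since $K_i\le q$, a nonzero point $(k,k')$ of $\Gamma_{\omega,K}(z)$ has $\omega\cdot k\ne0$, and so determines $z$. Counting all possible points gives
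$$\sum_{z\in Z}(N_j(z)-1)\ll(2^{-nj}V)^2\qquad(0\le j<J).$$
The box $B'=\{\omega\cdot k:|k_i|<2^{-J}K_i\}$ has $O(2^{-nJ}V)$ elements, and its $i$-th side is at most $\max(1,3\cdot2^{-J}K_i)\le q^{1/2}$. Hence by Theorem~\ref{thm:gap}
$$\sum_{z\in Z}(N_J(z)-1)^2\le E(B')\ll(2^{-nJ}V)^2\log q.$$
Summing~\eqref{eq:scales} over $z\in Z$ finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:box}}

If $H_1\le q^{1/2}$ then Theorem~\ref{thm:gap} applies. So assume $H_1>q^{1/2}$, in which case $\log q\ll\log|B|$.

Let $\omega^*$ be the dual basis, so that $\Tr(\omega_i\omega_j^*)=\delta_{ij}$. Put $H_i^*=q/(6nH_i)$ and
$$\Gamma(z)=\Gamma_{\omega,H}(z),\qquad\Gamma^*(z)=\Gamma_{\omega^*,H^*}(z).$$
Taking differences of coordinate vectors gives $r_B(z)\le|\Gamma(z)|$. Moreover, $B$ is a proper progression with $d=n$ and $\alpha=\omega$, and its Bohr set is $\cY(H)=\{\omega^*\cdot l:|l_i|<H_i^*\}$. So Lemma~\ref{lem:dual} gives
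$$r_B(z)\ll\frac{|B|^2}{q^n}|\Gamma^*(z)|.$$

If $(k,k')\in\Gamma(z)$ and $(l,l')\in\Gamma^*(z)$, then
$$k\cdot l'\equiv\Tr\big(z(\omega\cdot k)(\omega^*\cdot l)\big)\equiv l\cdot k'\pmod q.$$
The two outer terms are less than $q/6$ in absolute value, so they are equal. By Lemma~\ref{lem:dim}, at least one of $\Gamma(z)$ and $\Gamma^*(z)$ spans a space of dimension at most $n$. Accordingly, partition the ratios of nonzero elements of $B$ into a set $Z$, on which this holds for $\Gamma(z)$, and a set $Z^*$, on which it holds for $\Gamma^*(z)$.

We have $|Z|\le|B|^2$, $|Z^*|\le q^n$ and $H_1^*\cdots H_n^*\le q^n/|B|$. Both $H$ and $H^*$ satisfy the hypotheses of Lemma~\ref{lem:thin}. Hence by~\eqref{eq:energy}
\begin{align*}
E(B)&\le4|B|^2+\sum_{z\in Z\cup Z^*}r_B(z)^2\\
&\ll|B|^2+\sum_{z\in Z}|\Gamma(z)|^2+\frac{|B|^4}{q^{2n}}\sum_{z\in Z^*}|\Gamma^*(z)|^2\\
&\ll|B|^2\log q+\frac{|B|^4}{q^{2n}}\left(q^n+\frac{q^{2n}}{|B|^2}\log q\right)\\
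&\ll\frac{|B|^4}{q^n}+|B|^2\log|B|.
\end{align*}
This proves Theorem~\ref{thm:box}, and with it Corollary~\ref{cor:box}. \qed

\end{document}
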